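\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsbsy}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\tran}{^{\mathsf{T}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\numberwithin{equation}{section}

\begin{document}
\title[Elliptic measure and Wiener's criterion]{Elliptic measure and Wiener's criterion for second order elliptic equations with critical lower order coefficients}
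\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ in an arbitrary bounded domain of $\bR^n$, $n\ge3$, where $\bA$ is measurable and uniformly elliptic, $\vec b,\vec c\in L^n$, $d\in L^{n/2}$, and $d\ge\dv\vec b$. Green's function for $L$ need not obey the Newtonian bound. We prove that, nevertheless, removing the drift $\vec c-\vec b$ changes $(\ln(e/\omega^x(E)))^{1/n}$ by a bounded amount, where $\omega^x$ is the elliptic measure. The bound does not depend on the domain, the pole $x$, or the Borel set $E$, and no smallness is required. It follows that Wiener's test is necessary and sufficient for boundary regularity for $-\dv(\bA\nabla u)+\vec c\cdot\nabla u$ with any $\vec c\in L^n$. We also obtain a Trudinger inequality for the ratio of the two elliptic measures, and two-sided estimates for Green's function up to the boundary. The exponent $1/n$ is optimal, and Wiener's test fails for $n=2$ and for small drifts in weak $L^n$.
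\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge3$ and a bounded domain $\Omega\subset\bR^n$. Nothing will be assumed about $\partial\Omega$. The operators studied here have the form
\[
Lu=-\dv(\bA\nabla u+\vec bu)+\vec c\cdot\nabla u+du.
\]
The real measurable matrix $\bA$ need not be symmetric, and for some $0<\lambda\le1\le\Lambda$,
\begin{equation}\label{ell}
\lambda\abs{\vec\xi}^2\le\bA(x)\vec\xi\cdot\vec\xi,\qquad\abs{\bA(x)\vec\xi}\le\Lambda\abs{\vec\xi},\qquad\forall x\in\Omega,\ \forall\vec\xi\in\bR^n.
\end{equation}
The remaining coefficients lie in the scale invariant Lebesgue spaces, with norms of any size, and satisfy the usual sign condition as distributions:
\begin{equation}\label{low}
\vec b,\vec c\in L^n(\Omega),\qquad d\in L^{n/2}(\Omega),\qquad d\ge\dv\vec b.
\end{equation}
With $\vec\beta=\vec c-\vec b$ and $\mu=d-\dv\vec b\ge0$, we have $Lu=-\dv(\bA\nabla u)+\vec\beta\cdot\nabla u+\mu u$. We call $\vec\beta$ the drift, and we let $L_0$ be the operator without drift, obtained by replacing $\vec c$ with $\vec b$. The main case to keep in mind is $\vec b=0$, $d=0$, in which $L_0u=-\dv(\bA\nabla u)$.

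Kim and Sakellaris \cite{KS} constructed Green's function under \eqref{ell} and \eqref{low}. They proved the bound
\begin{equation}\label{newton}
G(x,y)\le C\abs{x-y}^{2-n}
\end{equation}
for $\vec\beta\in L^p$ with $p>n$, and showed that it can fail for $\vec\beta\in L^n$. Since the work of Littman, Stampacchia, and Weinberger \cite{LSW}, a principal use of such bounds has been to decide how solutions behave at a rough boundary. This raises the question of how much of the boundary theory survives in the critical case, where \eqref{newton} is lost.

We answer it with one inequality. Let $\omega^x$ and $\omega_0^x$ be the elliptic measures of $L$ and $L_0$. In Theorem~\ref{Comparison} we prove that, for every $x\in\Omega$ and every Borel set $E\subset\partial\Omega$,
\begin{equation}\label{main}
\Abs{\left(\ln\frac e{\omega^x(E)}\right)^{1/n}-\left(\ln\frac e{\omega_0^x(E)}\right)^{1/n}}\le C\norm{\vec b-\vec c}_n,
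\end{equation}
where $C$ depends only on $n$, $\lambda$, $\Lambda$, and an upper bound for $\norm{\vec b-\vec c}_n$. Neither the geometry of $\Omega$ nor the distance from $x$ to the boundary enters.

Because \eqref{main} is uniform in $x$, the operators $L$ and $L_0$ have the same regular boundary points. In particular, for $-\dv(\bA\nabla u)+\vec c\cdot\nabla u$ with arbitrary $\vec c\in L^n$, a point $x_0\in\partial\Omega$ is regular if and only if
\begin{equation}\label{wiener}
\int_0^1\frac{\capa\bigl(\overline{B_r(x_0)}\setminus\Omega\bigr)}{r^{n-2}}\,\frac{dr}r=\infty,
\end{equation}
where $\capa$ is the Newtonian capacity; see Theorem~\ref{Wiener}. Because \eqref{main} is uniform in $E$, the function $\ln(d\omega^x/d\omega_0^x)$ is exponentially integrable with Trudinger's exponent $\frac n{n-1}$. Hence nontangential $L^p$ estimates pass from one operator to the other with an arbitrarily small loss in $p$, in any domain; see Corollary~\ref{Trudinger}. Green's functions satisfy an analogue of \eqref{main}, which gives a two-sided substitute for \eqref{newton} that is valid up to the boundary; see Corollary~\ref{GreenBounds}.

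All of this rests on an estimate for Green's function, Theorem~\ref{Key}. It says that every supersolution $u$ with $0<u\le1$ satisfies, a priori,
\begin{equation}\label{keyintro}
\norm{G(x,\cdot)\nabla u}_{L^{\frac n{n-1}}(\Omega)}\le Cu(x)\left(\ln\frac e{u(x)}\right)^{1-\frac1n}.
\end{equation}
The exponent $1/n$ in \eqref{main} cannot be increased. Moreover, \eqref{main} and Wiener's test both fail for $n=2$, and both fail for drifts of arbitrarily small norm in $L^{n,\infty}$. We do not treat the intermediate spaces $L^{n,q}$, $n<q<\infty$.

We next describe earlier work. Wiener's test was extended to $-\dv(\bA\nabla u)$ in \cite{LSW} for symmetric $\bA$, and by Gr\"uter and Widman \cite{GW} in general. Lower order terms were included by Stampacchia \cite{Sta}, and Hara \cite{Hara} derived the test from Riesz potential estimates for a class of singular drifts. The proofs of necessity known to us use \eqref{newton} or a potential estimate of the same strength. Sakellaris \cite{Sak1} showed that $L^{n,1}$ is the optimal Lorentz space of drifts for \eqref{newton}. For drifts in $L^n$, the interior theory is due to Stampacchia \cite{Sta}, Nazarov and Ural'tseva \cite{NU}, Mourgoglou \cite{Mou}, and Sakellaris \cite{Sak2}. The paper \cite{Mou} is the closest to ours on boundary regularity. It contains a Wiener-type sufficient condition for a class of operators that allows drifts in $L^n$, so what we claim as new in Theorem~\ref{Wiener} is the necessity of \eqref{wiener} and the equivalence of $L$ with $L_0$.

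Elliptic measures with and without drift have been compared in two settings. For Kato class drifts, regular principal coefficients, and regular domains, see Cranston and Zhao \cite{CZ} and Ifra and Riahi \cite{IR}. For drifts that satisfy a Carleson condition and are bounded by a multiple of $1/\dist(\cdot,\partial\Omega)$, see Hofmann and Lewis \cite{HL}, Kenig and Pipher \cite{KP}, and Hofmann \cite{Hof}. Akman and Hofmann \cite{AH} recently carried the latter theory to uniform domains with the capacity density condition, and Mayboroda and Pacati \cite{MP} studied divergence free drifts. The Carleson class neither contains nor is contained in $L^n$. Girsanov's formula is another tool for such comparisons. It gives bounds that are uniform in the pole when $\abs{\vec\beta}^2$ has a bounded Green potential (see \cite{Kaz}), but this already fails for the $L^n$ function $\abs y^{-1}\abs{\ln\abs y}^{-1/2}$ near $0$. Relative to these works, the new features are the following.
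\begin{enumerate}[i)]
\item The comparison is quantitative, with the optimal exponent, and needs no thickness, connectivity, or flatness of the boundary.
\item The necessity of Wiener's condition is obtained for operators for which \eqref{newton} is false.
\end{enumerate}

The difficulty in \eqref{keyintro} is that $\partial\Omega$ can be thin on arbitrarily many dyadic annuli around $x$, and the natural quadratic estimates lose a constant on each of them. On such annuli we write $u$, off a sparse set, as a difference of two subsolutions defined in a full ball, whose oscillations telescope. The sparse set is handled with a Hardy inequality for the weight $(uG(x,\cdot)/u(x))^{2/(n-2)}$. Several ingredients are borrowed. Cutting $\Omega$ along the dyadic level sets of $u$ goes back to Cranston and McConnell \cite{CM}. The logarithmic substitution in Lemma~\ref{Barrier} is the familiar link between Schr\"odinger and Riccati equations; see \cite{HMV}. Large drifts are handled by the splitting of Bottaro and Marina \cite{BM}, as in \cite{Mou}, and by the level set method of \cite{Tal,AT}.

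Section~\ref{sec2} contains the definitions and the quoted results. Section~\ref{sec3} collects a priori estimates whose constants depend on the drift only through its norm. In Section~\ref{sec4} we bound Green's function on annuli and prove the Hardy inequality, and in Section~\ref{sec5} we prove \eqref{keyintro}. Section~\ref{sec6} passes to critical coefficients and rough domains, and Section~\ref{sec7} gives the examples.

\section{Preliminaries}\label{sec2}
\subsection{Definitions}
We write $\norm{\cdot}_p$ for the $L^p$ norm and set
\[
n'=\frac n{n-1},\qquad\kappa=\frac n{n-2},\qquad\Phi(t)=\ln\frac et,\qquad Pu=-\dv(\bA\nabla u)+\vec\beta\cdot\nabla u.
\]
Thus $L=P+\mu$. We fix $K\ge\norm{\vec\beta}_n$. Unless something else is indicated, $C$ denotes a constant depending only on $n$, $\lambda$, $\Lambda$, and $K$. Solutions, subsolutions, and supersolutions are weak $W^{1,2}$ ones, as in \cite{KS}. Since $\mu\ge0$, a nonnegative subsolution for $L$ is a subsolution for $P$, and a nonnegative supersolution for $P$ is a supersolution for $L$.

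By \cite[Sections 3 and 4]{KS}, the weak maximum principle holds for $L$, and $Lu=F$ has a unique solution in $W_0^{1,2}(\Omega)$ for each $F\in W^{-1,2}(\Omega)$. By \cite[Proposition 5.3]{KS}, there is a Green's function with $G(x,\cdot)\in L^1(\Omega)$ such that, for bounded $F$, this solution equals $\int_\Omega G(x,y)F(y)\,dy$ for almost every $x$. (It is called $g(y,x)$ there.) We write $G_0$ for Green's function of $L_0$.

The next lemma is proved in \cite{Sak2}; see also \cite{NU,Mou}.

\begin{lemma}\label{Moser}
Suppose that \eqref{ell} holds in $B_{2r}$ and $\norm{\vec\beta}_{L^n(B_{2r})}\le K$. Let $0\le z\in W^{1,2}(B_{2r})$. If $Pz\le0$, then for every $p>0$,
\begin{equation}\label{sub}
\sup_{B_r}z\le C_p\Bigl(\fint_{B_{2r}}z^p\Bigr)^{1/p}.
\end{equation}
If $Pz\ge0$, then for some $\alpha=\alpha(n)>0$,
\begin{equation}\label{super}
\Bigl(\fint_{B_r}z^\alpha\Bigr)^{1/\alpha}\le C\inf_{B_{r/2}}z.
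\end{equation}
In particular, Harnack's inequality holds for $P$.
\end{lemma}

For $\varphi\in C^\infty(\bR^n)$, let $u_\varphi$ solve $Lu_\varphi=0$ with $u_\varphi-\varphi\in W_0^{1,2}(\Omega)$. If $0\le\varphi\le1$ on $\partial\Omega$, then $0\le u_\varphi\le1$ and $Pu_\varphi\le0$. Applying \eqref{super} to $\sup_{B_{2r}(x)}u_\varphi-u_\varphi$ and letting $r\to0$, we see that every $x\in\Omega$ is a Lebesgue point of $u_\varphi$. By linearity this holds for all $\varphi$. We always use the Lebesgue value of $u_\varphi$. It is a positive linear functional of $\varphi|_{\partial\Omega}$ with norm at most one.

\begin{definition}
The \emph{elliptic measure} $\omega^x$ of $L$ is the Borel measure on $\partial\Omega$ such that $u_\varphi(x)=\int\varphi\,d\omega^x$ for all smooth $\varphi$. A point $x_0\in\partial\Omega$ is \emph{regular} for $L$ if $\int\varphi\,d\omega^x\to\varphi(x_0)$ as $x\to x_0$, for every $\varphi\in C(\partial\Omega)$.
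\end{definition}

Since $\omega^x(\partial\Omega)\le1$, the point $x_0$ is regular exactly when
\begin{equation}\label{regular}
\lim_{x\to x_0}\omega^x\bigl(\partial\Omega\cap B_r(x_0)\bigr)=1\quad\text{for every }r>0.
\end{equation}

\subsection{The smooth setting}\label{smooth}
Throughout Sections~\ref{sec3}--\ref{sec5} we assume that $\Omega$ is a smooth bounded domain, that $\bA$, $\vec\beta$, $\mu$ are smooth in $\bR^n$, that \eqref{ell} holds in $\bR^n$, that $\norm{\vec\beta}_{L^n(\bR^n)}\le K$, and that $\mu\ge0$ in $\Omega$. No constant will depend on the smoothness, on $\Omega$, or on $\mu$. Results for $L$ also apply to $P$ in any smooth bounded domain, by taking $\mu=0$.

We use two standard facts freely. The minimum of two supersolutions is a supersolution. A nonnegative subsolution that vanishes on an open part of the boundary remains a subsolution when it is extended by zero across that part. We also use the identities
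\begin{equation}\label{rules}
P\psi(z)=\psi'(z)Pz-\psi''(z)\bA\nabla z\cdot\nabla z,\qquad L(u\xi)=\xi Lu+uP\xi-(\bA+\bA\tran)\nabla u\cdot\nabla\xi,
\end{equation}
which hold as distributions for bounded $W^{1,2}$ functions $z,u,\xi$ and smooth $\psi$. Finally, the maximum principle shows that if $H\in W^{1,2}(\Omega)\cap C(\overline\Omega)$, $H\ge0$, and $LH\ge f$ with $f$ bounded, then
\begin{equation}\label{repr}
\int_\Omega G(x,y)f(y)\,dy\le H(x),\qquad\forall x\in\Omega.
\end{equation}

\section{A priori estimates}\label{sec3}
The estimates of this section are essentially known. We include proofs to have them in the form that we need.

\subsection{Global estimates}
For $\phi\in W_0^{1,2}(\Omega)$ put $\norm\phi_\mu^2=\int_\Omega(\abs{\nabla\phi}^2+\mu\phi^2)$, and let $\norm\cdot_*$ be the dual norm.

\begin{lemma}\label{Energy}
If $w\in W_0^{1,2}(\Omega)$ and $Lw=F$, then $\norm w_\mu\le C\norm F_*$.
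\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose levels $\infty=t_0>t_1>\dots>t_m=0$, with $m\le1+(K/\varepsilon)^n$, such that $\vec\beta$ has $L^n$ norm at most $\varepsilon$ on each set $\set{t_i<w<t_{i-1},\ \nabla w\ne0}$. Test the equation with $w_i=\min\set{(w-t_i)^+,t_{i-1}-t_i}$. Where $w_i>0$ we have $w\ge w_i$ and $\nabla w=\sum_{j\le i}\nabla w_j$. Hence, by the H\"older and Sobolev inequalities,
\[
\lambda\norm{w_i}_\mu^2\le\norm F_*\norm{w_i}_\mu+C_n\varepsilon\sum_{j\le i}\norm{w_j}_\mu\norm{w_i}_\mu.
\]
With $C_n\varepsilon=\lambda/2$, induction on $i$ gives $\norm{w^+}_\mu\le\sum_i\norm{w_i}_\mu\le C\norm F_*$. The same argument applies to $-w$.
\end{proof}

\begin{lemma}\label{SetPotential}
Let $D$ be a ball, let $E\subset D$ be measurable, and let $w\in W_0^{1,2}(D)$ solve $Pw=\chi_E$. Then $0\le w\le C_0\abs E^{2/n}$, where $C_0=C_0(n,\lambda,K)$. Moreover, for $0<\theta<1/\kappa$ and every ball $B\subset D$,
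\[
\inf_Bw\le C_\theta\abs E^{1-\theta}\abs B^{\theta-1/\kappa}.
\]
\end{lemma}
\begin{proof}
We have $0\le w\in C^1(\overline D)$. For $0<t<\max w$ set
\[
m(t)=\abs{\set{w>t}},\quad k(t)=\int_{w>t}\abs{\vec\beta}^n,\quad H(t)=\int_{w>t}\abs{\vec\beta}\abs{\nabla w},\quad F(t)=-\frac d{dt}\int_{w>t}\abs{\nabla w}^2.
\]
The function $H$ is absolutely continuous by the coarea formula. Let $0<\theta\le1$. Testing with truncations of $w$, the isoperimetric inequality, and H\"older's inequality give, respectively, for almost every $t$,
\[
\lambda F\le\abs E^{1-\theta}m^\theta+H,\qquad m^{2/n'}\le C(-m')F,\qquad-H'\le(-k')^{\frac1n}(-m')^{\frac12-\frac1n}F^{\frac12}.
\]
The last two inequalities and Young's inequality yield
\[
-H'\le C(-k')^{1/n}(-m'/m)^{1/n'}F\le\nu\lambda F,\qquad\text{where }\nu=\tfrac\theta2(-m'/m)+C_\theta(-k').
\]
Fix $t$ and let $N(\tau)=\int_t^\tau\nu$. Then $e^{N(\tau)}\le C_\theta(m(t)/m(\tau))^{\theta/2}$. Since $H/m$ is bounded, $He^N\to0$ as $\tau\to\max w$. By Gr\"onwall's inequality,
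\[
H(t)\le\abs E^{1-\theta}\int_t^{\max w}\nu m^\theta e^N\,d\tau\le C_\theta\abs E^{1-\theta}m(t)^\theta\int_t^{\max w}\nu e^{-N}\,d\tau\le C_\theta\abs E^{1-\theta}m(t)^\theta.
\]
Thus $F\le C_\theta\abs E^{1-\theta}m^\theta$. As $2/n'=1+1/\kappa$, we obtain
\begin{equation}\label{ode}
1\le C_\theta\abs E^{1-\theta}m^{\theta-1-1/\kappa}(-m')\quad\text{almost everywhere}.
\end{equation}
For $\theta<1/\kappa$, integration over $(0,t)$ gives $t\le C_\theta\abs E^{1-\theta}m(t)^{\theta-1/\kappa}$. This proves the second claim. It also shows that $m(t)\le\abs E$ for $t>C\abs E^{2/n}$. By \eqref{ode} with $\theta=1$, the set of $t<\max w$ with $m(t)\le\abs E$ has length at most $C\abs E^{2/n}$, and the first claim follows.
\end{proof}

Taking $D\supset\Omega$ and using the maximum principle, we get
\begin{equation}\label{supbound}
\int_EG(x,y)\,dy\le C_0\abs E^{2/n},\qquad\forall x\in\Omega,\ \forall E\subset\Omega.
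\end{equation}

\subsection{Local estimates}
What matters in the next lemma is that $\delta$ appears to a power that is at least one.

\begin{lemma}\label{Local}
There is $q=q(n)\in(n',2)$ with the following property. If $Pz\ge0$ and $0\le z\le1$ in $B_{2r}$, and $\delta=\inf_{B_r}z$, then
\[
\fint_{B_r}z^{n'}\le C\delta^{n'},\qquad\Bigl(\fint_{B_r}\abs{r\nabla z}^q\Bigr)^{n'/q}\le C\delta.
\]
\end{lemma}
\begin{proof}
By scaling and a limiting argument, we may assume that $r=1$ and that $z$ is bounded away from zero. Let $0<\gamma<1$ and $0\le\zeta\in C_c^\infty(B_2)$. We first show that
\begin{equation}\label{cacc}
\norm{\nabla(\zeta z^{\gamma/2})}_2\le C_\gamma\norm{z^{\gamma/2}\nabla\zeta}_2.
\end{equation}
Put $z_t=\min\set{z,t}^{\gamma/2}$. Testing with $\zeta^2(z^{\gamma-1}-t^{\gamma-1})^+$ and using the Cauchy--Schwarz inequality, we find
\[
\norm{\nabla(\zeta z_t)}_2\le C_\gamma\norm{z^{\gamma/2}\nabla\zeta}_2+C_\gamma\norm{\vec\beta\zeta z_t\,\chi_{\set{z<t,\,\nabla z\ne0}}}_2.
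\]
Choose $0=t_0<\dots<t_m=\infty$, with $m\le1+(K/\varepsilon)^n$, such that $\vec\beta$ has $L^n$ norm at most $\varepsilon$ on each set $\set{t_{i-1}<z<t_i,\ \nabla z\ne0}$. For $t=t_i$, the last norm above is at most $C_n\varepsilon\norm{\nabla(\zeta z_{t_i})}_2+C_nK\norm{\nabla(\zeta z_{t_{i-1}})}_2$. We take $\varepsilon$ small and obtain \eqref{cacc} by induction on $i$.

By \eqref{super} and a chain of balls, $\norm z_{L^\alpha(B_{7/4})}\le C\delta$. Together with Sobolev's inequality, \eqref{cacc} raises any exponent $\gamma<1$ to $\kappa\gamma$ on a smaller ball. Since $n'<\kappa$, finitely many steps give $\norm z_{L^{n'}(B_{3/2})}\le C\delta$, which contains the first claim. It then follows from \eqref{cacc} that $\int_{B_1}z^{\gamma-2}\abs{\nabla z}^2\le C_\gamma\delta^\gamma$. For $n'<q<2$ we have $(2-\gamma)q/(2-q)>n'$, and $z\le1$, so
\[
\int_{B_1}\abs{\nabla z}^q\le\Bigl(\int_{B_1}z^{\gamma-2}\abs{\nabla z}^2\Bigr)^{\frac q2}\Bigl(\int_{B_1}z^{n'}\Bigr)^{1-\frac q2}\le C_\gamma\,\delta^{\frac{\gamma q}2+n'(1-\frac q2)}.
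\]
As $\gamma\to1$ and $q\to n'$, the last exponent multiplied by $n'/q$ tends to $\frac{n'}2+n'(1-\frac{n'}2)>1$. We fix $\gamma$ and $q$ for which this product is at least one.
\end{proof}

\section{Properties of Green's function}\label{sec4}
In this section and the next, the pole $x\in\Omega$ is fixed, and for $k\in\mathbb Z$ we write
\[
v=G(x,\cdot),\qquad B^k=B_{2^k}(x),\qquad R^k=B^k\setminus B^{k-1}.
\]

\subsection{Bounds on annuli}
Choose smooth functions $0\le\varphi_k\le1$ with $\varphi_k=0$ on $B^{k-1}$ and $\varphi_k=1$ outside $B^k$. Let $g_k$ solve $Lg_k=0$ in $\Omega\cap B^k$ with boundary values $\varphi_k$. This open set satisfies the exterior sphere condition, so $g_k$ is continuous on its closure. We set
\[
p_k=g_k(x).
\]
Roughly speaking, $p_k$ is the probability of reaching distance $2^k$ from $x$ inside $\Omega$. By the maximum principle, $0\le p_{k+1}\le p_k\le1$, and $p_k=0$ for large $k$. Moreover, if $f\ge0$ is continuous on the closure of $\Omega\cap B^k$, satisfies $Lf\le0$ in $\Omega\cap B^k$, and vanishes on $\partial\Omega$, then
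\begin{equation}\label{escape}
f(x)\le p_k\sup_{\Omega\cap B^k}f.
\end{equation}

\begin{lemma}\label{Annuli}
For every $1\le s<\infty$ and $k\in\mathbb Z$,
\[
\Bigl(\frac1{\abs{B^k}}\int_{\Omega\cap R^k}v^s\Bigr)^{1/s}\le C_s\,p_{k-2}\,2^{k(2-n)}.
\]
\end{lemma}
\begin{proof}
Let $E\subset\Omega\cap R^k$, and let $f\in W_0^{1,2}(\Omega)$ solve $Lf=\chi_E$. Let $w$ be as in Lemma~\ref{SetPotential}, for a ball $D\supset\Omega\cup B^k$. Then $f\le w$, and $Pw=0$ in $B^{k-1}$. By \eqref{escape}, Harnack's inequality, and Lemma~\ref{SetPotential},
\[
\int_Ev=f(x)\le Cp_{k-2}\inf_{B^{k-2}}w\le C_\theta\,p_{k-2}\,2^{2k}\bigl(\abs E/\abs{B^k}\bigr)^{1-\theta}.
\]
Taking for $E$ the superlevel sets of $v$, we obtain the asserted bound for the normalized weak $L^{1/\theta}$ norm. It remains to choose $\theta<\min\set{1/s,1/\kappa}$.
\end{proof}

\subsection{A Hardy inequality}
Until the end of Section~\ref{sec5}, $u$ is a function such that
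\begin{equation}\label{hyp}
u\in C^1(\overline\Omega),\qquad0<u\le1\ \text{ on }\overline\Omega,\qquad Lu\ge0\ \text{ in }\Omega,
\end{equation}
and we set
\[
I=u(x),\qquad V=\left(\frac{uv}I\right)^{\frac2{n-2}},\qquad S_j=\set{2^j<u\le2^{j+1}}\quad(j<0).
\]
From \eqref{rules} we compute
\begin{equation}\label{entropyid}
L\bigl(u\Phi(u)\bigr)=\Bigl(\ln\frac1u\Bigr)Lu+\mu u+\frac{\bA\nabla u\cdot\nabla u}u.
\end{equation}
All three terms on the right are nonnegative, so \eqref{repr} gives
\begin{equation}\label{entropy}
\int_\Omega v\,\frac{\abs{\nabla u}^2}u\le\frac1\lambda\,I\Phi(I).
\end{equation}

\begin{proposition}\label{Hardy}
Under \eqref{hyp}, we have $\norm{V\chi_{S_j}}_{L^{n/2,\infty}}\le C$ for every $j$, and
\[
\int_\Omega V\phi^2\le C\norm\phi_\mu^2,\qquad\forall\phi\in W_0^{1,2}(\Omega).
\]
\end{proposition}
\begin{proof}
Let $E\subset S_j$, and let $f\in W_0^{1,2}(\Omega)$ solve $Lf=\chi_E$. By \eqref{supbound}, $f\le C_0\abs E^{2/n}2^{-j}u$ where $u\ge2^j$. In the open set $\set{u<2^j}$ we have $Lf=0$, so the maximum principle extends this inequality to all of $\Omega$. Evaluating at $x$, we get
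\[
\int_Euv\le2^{j+1}f(x)\le2C_0I\abs E^{2/n}.
\]
Thus $\norm{uv\chi_{S_j}}_{L^{\kappa,\infty}}\le CI$, which is the first claim.

Sobolev's embedding into the Lorentz space $L^{2\kappa,2}$ (see \cite{ON}) now gives $\int_{S_j}V\psi^2\le C\norm{\nabla\psi}_2^2$ for $\psi\in W_0^{1,2}(\Omega)$. Let $\phi\in C_c^\infty(\Omega)$, and let $\tau$ be a Lipschitz function that equals $1$ on $[0,1]$ and is supported in $[-1,2]$. We take $\psi=\phi\,\tau(\log_2u-j)$ and sum over $j$, to obtain
\[
\int_\Omega V\phi^2\le C\int_\Omega\abs{\nabla\phi}^2+C\int_\Omega\phi^2\abs{\nabla\ln u}^2.
\]
Testing $Lu\ge0$ with $\phi^2/u$, we find that the last integral is at most
\[
C\int_\Omega\bigl(\abs{\nabla\phi}^2+\abs{\vec\beta}^2\phi^2+\mu\phi^2\bigr)\le C\norm\phi_\mu^2.
\]
The general case follows by density.
\end{proof}

\section{The main estimate}\label{sec5}
By H\"older's inequality and \eqref{entropy}, the bound \eqref{keyintro} would follow from $\int_\Omega(uv)^\kappa\le CI^\kappa\Phi(I)$. This is false, because every small annulus around $x$ contributes about $I^\kappa$. We first prove such a bound on sets that occupy few annuli, and then treat the rest of $\Omega$ differently.

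\subsection{Sparse sets}
Let $T^k=B^{k+2}\setminus\overline{B^{k-2}}$. With an integer $N=N(n,\lambda,\Lambda,K)$ that is chosen in the next proof, let
\[
\vartheta_k(y)=\min\Bigl\{1,\Bigl(\frac{2^k}{\abs{y-x}}\Bigr)^{\frac{n-2}4}\Bigr\}\quad\text{for }y\notin B^{k-N},\qquad\vartheta_k=0\quad\text{in }B^{k-N}.
\]
Note that
\begin{equation}\label{overlap}
\sum_k\chi_{T^k}\le4,\qquad\sum_k\vartheta_k\le C.
\end{equation}

\begin{lemma}\label{Barrier}
Assume \eqref{hyp} and let $0<\varepsilon<\frac12$. Let $E\subset\Omega\cap R^k$ have positive measure, and put $\sigma=\abs E/\abs{B^k}$ and $Y=\int_EV^{n/2}$. Then there is $\xi\in W^{1,2}(\Omega)\cap C(\overline\Omega)$ such that
\begin{equation}\label{xi1}
\xi\ge\chi_{T^k}\ln u,\qquad\xi(x)\le C\bigl(Y^{2/n}\sigma^{(1-\varepsilon)/\kappa}\bigr)^{1-\varepsilon},
\end{equation}
and, as distributions in $\Omega$,
\begin{equation}\label{xi2}
uP\xi-(\bA+\bA\tran)\nabla u\cdot\nabla\xi\ge C^{-1}uV\chi_E-C\vartheta_k\Bigl(\mu u+\frac{\abs{\nabla u}^2}u\Bigr).
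\end{equation}
Here $C$ also depends on $\varepsilon$.
\end{lemma}
\begin{proof}
The statement is invariant under translations and dilations, so let $x=0$ and $k=0$. Then $E\subset\set{\frac12\le\abs y<1}$ and $T:=T^0=\set{\frac14<\abs y<4}$. Fix a ball $D$ centered at $0$ that contains $\overline\Omega\cup\overline{B_4}$.

\smallskip
\noindent\emph{Step 1: a supersolution with bounded mass on $E$.} Take a smooth $0\le\zeta\le1$ that equals $1$ outside $T$ and vanishes for $\frac13\le\abs y\le3$. Let $h$ solve $Lh=0$ in $\Omega\cap T$ with boundary values $\zeta$, and put $h=1$ in $\Omega\setminus T$. Since $0\le h\le1$ and $L1\ge0$, the function $h$ is a supersolution in $\Omega$. It is continuous on $\overline\Omega$. Hence $U=\min\set{1,u+h}$ satisfies
\[
LU\ge0,\qquad u\le U\le1,\qquad U=1\ \text{ in }\Omega\setminus T.
\]
Let $\tau$ be a cutoff that equals $1$ on $R^0$ and is supported in $\set{\frac13<\abs y<3}$. Then $\tau h\in W_0^{1,2}(\Omega)$. Testing $Lh=0$ with $\tau^2h$ gives $\norm{\tau h}_\mu^2\le C\int(\abs{\nabla\tau}^2+\abs{\vec\beta}^2\tau^2)\le C$. The first part of Proposition~\ref{Hardy} gives $\int_{E\cap S_j}V\le C$, because $n/2>1$. Using also the second part, we obtain
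\begin{equation}\label{mass}
\int_EVU^2\le2\sum_{j<0}4^{j+1}\int_{E\cap S_j}V+2\int_\Omega V(\tau h)^2\le C.
\end{equation}

\smallskip
\noindent\emph{Step 2: a Schr\"odinger equation.} By Proposition~\ref{Hardy} and the Cauchy--Schwarz inequality, $\norm{V\chi_Ef}_*^2\le C\int_EVf^2$ for any $f$. By Lemma~\ref{Energy}, there is therefore $\eta=\eta(n,\lambda,\Lambda,K)>0$ such that $\phi\mapsto L^{-1}(\eta V\chi_E\phi)$ has norm at most $\frac12$ with respect to $\norm\cdot_\mu$. The Neumann series gives a nonnegative $w\in W_0^{1,2}(\Omega)$ with
\begin{equation}\label{weq}
Lw=\eta V\chi_E(U+w),\qquad\norm w_\mu^2\le C\int_EVU^2\le C\min\Bigl\{1,\int_EV\Bigr\}.
\end{equation}
Since $V$ is bounded on $E$, we have $w\in C^1(\overline\Omega)$. Also $w(0)>0$. Extended by zero, $w$ is a subsolution for $P$ in $\set{\abs y<\frac12}$ and in $\set{\abs y>1}$, and $\norm w_{2\kappa}\le C$. Thus \eqref{sub} gives
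\begin{equation}\label{wdecay}
0<M:=\sup_{B_{1/4}}w\le C,\qquad w(y)\le C\abs y^{1-n/2}\quad\text{for }\abs y\ge2.
\end{equation}

We need a second bound for $M$. Let $\overline w\in W_0^{1,2}(D)$ solve $P\overline w=\eta V\chi_E(U+w)$, and let $\Gamma$ be Green's function for $P$ in $D$ with first variable $0$. We have $w\le\overline w$, so $M\le C\overline w(0)$ by Harnack's inequality. By Proposition~\ref{Hardy} and \eqref{weq}, $\int_EVw^2\le C\int_EV$. Therefore
\begin{equation}\label{Mbound}
M\le C\int_E\Gamma V(1+w)\le C\int_E(1+\Gamma^2)V\le CY^{2/n}\norm{1+\Gamma^2}_{L^\kappa(E)}\le CY^{2/n}\sigma^{(1-\varepsilon)/\kappa}.
\end{equation}
The last step uses H\"older's inequality and Lemma~\ref{Annuli} for $\Gamma$, with $s=2\kappa/\varepsilon$.

\smallskip
\noindent\emph{Step 3: making $w$ constant near the pole.} Let $\rho=2^{-N}\le\frac18$. Let $g\in W_0^{1,2}(D)$ equal $1$ on $\overline{B_\rho}$ and solve $Pg=0$ in $D\setminus\overline{B_\rho}$. Then $0<g\le1$ and $Pg\ge0$ in $D$. Take a standard cutoff $\tau_\rho$ that equals $1$ on $B_\rho$ and is supported in $B_{2\rho}$. Lemma~\ref{Energy}, applied to $g-\tau_\rho$ in $D\setminus\overline{B_\rho}$, gives $\norm g_{2\kappa}\le C\rho^{n/2-1}$. By \eqref{sub},
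\[
g(y)\le C(\rho/\abs y)^{n/2-1}\quad\text{for }\abs y\ge2\rho.
\]
We fix $N$ so that $g\le\frac14$ on $\partial B_{1/4}$, and we define
\[
z=\begin{cases}\min\set{w+2Mg,\,2M}&\text{in }\Omega\cap B_{1/4},\\ w+2M\min\set{g,U}&\text{in }\Omega\setminus B_{1/4}.\end{cases}
\]
We have $U=1$ in $\overline{B_{1/4}}$, and $w+2Mg\le\frac32M$ on $\partial B_{1/4}$. So the second formula is valid in a neighborhood of that sphere. It follows that $z$ is continuous and positive on $\overline\Omega$, and that
\begin{equation}\label{zprop}
Lz\ge\eta V\chi_E(U+w)\ge C^{-1}V\chi_E(U+z),\qquad z=2M\ \text{ in }\Omega\cap B_\rho.
\end{equation}
Here we used $z\le w+2MU$ and $M\le C$. Moreover, $z(y)\le C\abs y^{1-n/2}$ for $\abs y\ge2$.

\smallskip
\noindent\emph{Step 4: the logarithm.} Set
\[
\psi(t)=t+t^{1-\varepsilon},\qquad F=U+\psi(z),\qquad\xi=\ln F.
\]
Then $\xi\ge\ln U\ge\chi_T\ln u$ and $\xi(0)\le\psi(2M)\le CM^{1-\varepsilon}$. In view of \eqref{Mbound}, this proves \eqref{xi1}.

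Since $U$ is constant outside $T$ and $z$ is constant in $B_\rho$, we have, as measures,
\[
PU\ge-\mu U\chi_T,\qquad Pz\ge C^{-1}V\chi_E(U+z)-\mu z\chi_{\Omega\setminus B_\rho}.
\]
Also $\psi'\ge1$ and $\frac12\psi(t)\le t\psi'(t)\le\psi(t)$. Thus \eqref{rules} gives
\[
P\xi\ge C^{-1}V\chi_E-a\mu+\lambda Q,
\]
where
\[
a=\frac{U\chi_T+\psi(z)\chi_{\Omega\setminus B_\rho}}F,\qquad Q=\abs{\nabla\xi}^2+\frac{\abs{\psi''(z)}\,\abs{\nabla z}^2}F.
\]
We claim that $a\le C\vartheta_0$ and $\abs{\nabla\xi}^2\le C\vartheta_0Q$. In $B_\rho$, both $a$ and $\nabla\xi$ vanish. In $B_4\setminus B_\rho$, we have $a\le1$ and $\vartheta_0\ge C^{-1}$. Outside $B_4$, we have $U=1$, $z\le C$, $1\le F\le C$, and $z^{1-\varepsilon}\le C\vartheta_0$. There the claim follows from $\psi(z)\le Cz^{1-\varepsilon}$ and $\psi'(z)^2\le Cz^{1-\varepsilon}\abs{\psi''(z)}$. Consequently,
\[
\abs{(\bA+\bA\tran)\nabla u\cdot\nabla\xi}\le C\abs{\nabla u}(\vartheta_0Q)^{1/2}\le\lambda uQ+C\vartheta_0\frac{\abs{\nabla u}^2}u,
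\]
and \eqref{xi2} follows.
\end{proof}

\begin{proposition}\label{Sparse}
Assume \eqref{hyp}. Let $E\subset\Omega$ be measurable and put $\sigma_k=\abs{E\cap R^k}/\abs{B^k}$. Then
\[
\int_E(uv)^\kappa\le CI^\kappa\Bigl(\Phi(I)+\sum_k\sigma_k^{1/n'}\Bigr).
\]
\end{proposition}
\begin{proof}
By monotone convergence, we may assume that $E$ meets only finitely many of the $R^k$. Fix $\varepsilon=\varepsilon(n)\in(0,\frac12)$ so small that
\[
\theta:=\frac{(1-\varepsilon)^2(n-2)}{n-2+2\varepsilon}\ge\frac1{n'}.
\]
For each $k$ with $\sigma_k>0$, let $\xi_k$ and $Y_k$ be given by Lemma~\ref{Barrier} for the set $E\cap R^k$. With a constant $N_0\ge4$, put
\[
\xi=\sum_k\xi_k,\qquad H=u\xi+N_0u\Phi(u).
\]
By \eqref{overlap} and \eqref{xi1}, $\xi+N_0\ln(1/u)\ge0$. In particular $H\ge0$. By \eqref{rules}, \eqref{entropyid}, \eqref{overlap}, and \eqref{xi2},
\[
LH\ge\Bigl(\xi+N_0\ln\frac1u\Bigr)Lu+C^{-1}uV\chi_E+(\lambda N_0-C)\Bigl(\mu u+\frac{\abs{\nabla u}^2}u\Bigr).
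\]
We fix $N_0$ so that the last term is nonnegative. Then $LH\ge C^{-1}uV\chi_E$. Since $uvV=IV^{n/2}$, it follows from \eqref{repr} and \eqref{xi1} that
\[
\sum_kY_k\le C\,\frac{H(x)}I\le C\Phi(I)+C\sum_k\bigl(Y_k^{2/n}\sigma_k^{(1-\varepsilon)/\kappa}\bigr)^{1-\varepsilon}.
\]
By Young's inequality, the last term is at most $\frac12\sum_kY_k+C\sum_k\sigma_k^\theta$. The sum $\sum_kY_k=I^{-\kappa}\int_E(uv)^\kappa$ is finite, so it can be absorbed. Finally, $\sigma_k^\theta\le\sigma_k^{1/n'}$.
\end{proof}

\subsection{The gradient estimate}
\begin{theorem}\label{Key}
In the setting of Section~\ref{smooth}, let $u\in C^1(\overline\Omega)$ satisfy $Lu\ge0$ in $\Omega$ and $0<u\le1$ on $\overline\Omega$. Then, for every $x\in\Omega$,
\[
\norm{G(x,\cdot)\nabla u}_{L^{n'}(\Omega)}\le Cu(x)\,\Phi(u(x))^{1/n'},
\]
where $C$ depends only on $n$, $\lambda$, $\Lambda$, and $K$.
\end{theorem}
\begin{proof}
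We group the scales according to the size of $p_k$. For $i\ge0$ let
\[
J_i=\set{k\in\mathbb Z:2^{-i-1}<p_k\le2^{-i}}.
\]
Each $J_i$ is an interval of integers that is bounded above. Its length is not controlled. We assign the annulus $R^k$ to $i$ if $k-2\in J_i$. By Lemma~\ref{Annuli}, the annuli that are not assigned to any $i$ contribute nothing.

Fix $i$ with $J_i\ne\emptyset$, and put $l=\max J_i$ and $t=4\min\set{1,2^iI}$. In $\Omega\cap B^{l-1}$ consider
\[
f_1=g_l,\qquad f_2=(g_l-u/t)^+.
\]
Both are subsolutions for $L$ with values in $[0,1]$, and both vanish on $\partial\Omega$. Extended by zero, they are subsolutions for $P$ in the whole ball $B^{l-1}$. We claim that
\begin{equation}\label{quarter}
\sup_{B^k}f_2\ge\tfrac14\qquad\text{for }k\in J_i,\ k\le l-1.
\end{equation}
If $t=2^{i+2}I$, then $f_2(x)\ge p_l-2^{-i-2}\ge2^{-i-2}\ge p_k/4$, and \eqref{escape} gives \eqref{quarter}. If $t=4$, then \eqref{escape} gives $\sup_{B^k}f_1\ge p_l/p_k\ge\frac12$, and $f_2\ge f_1-\frac14$ because $u\le1$.

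Let $R^k$ be assigned to $i$, and suppose first that $k\le l-2$. Put
\[
\delta_k=\sum_{a=1}^2\Bigl(\sup_{B^{k+1}}f_a-\sup_{B^k}f_a\Bigr),\qquad E_k=\Omega\cap R^k\cap\set{f_2=0}.
\]
The sum of $\delta_k$ over these $k$ telescopes, and it is at most $2$. We apply Lemma~\ref{Local} in $B^{k+1}$ to the supersolutions $z_a=\sup_{B^{k+1}}f_a-f_a$, whose infima over $B^k$ are at most $\delta_k$. By \eqref{quarter}, $z_2\ge\frac14$ on $E_k$. Hence
\[
\sigma_k:=\frac{\abs{E_k}}{\abs{B^k}}\le C\delta_k^{n'},\qquad\Bigl(\fint_{B^k}\abs{2^k\nabla f_a}^q\Bigr)^{n'/q}\le C\delta_k\quad(a=1,2).
\]
On the open set $\set{f_2>0}$ we have $u=t(f_1-f_2)$. Since $q>n'$, H\"older's inequality and Lemma~\ref{Annuli} give
\begin{equation}\label{good}
\int_{(\Omega\cap R^k)\setminus E_k}(v\abs{\nabla u})^{n'}\le C\,2^{kn}\bigl(t\,p_{k-2}\,2^{k(1-n)}\bigr)^{n'}\delta_k\le C\min\set{2^{-i},I}^{n'}\delta_k.
\end{equation}
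At most four annuli assigned to $i$ remain, namely those with $l-1\le k\le l+2$. For them we put $E_k=\Omega\cap R^k$ and $\sigma_k=\abs{E_k}/\abs{B^k}$. Altogether,
\begin{equation}\label{perblock}
\sum_{k-2\in J_i}\sigma_k^{1/n'}\le C\qquad\text{for every }i.
\end{equation}

Let $E$ be the union of all the $E_k$. There are at most $C\Phi(I)$ indices $i$ with $2^{-i}\ge I$. Summing \eqref{good} over $k$ and then over $i$, we obtain
\begin{equation}\label{goodsum}
\int_{\Omega\setminus E}(v\abs{\nabla u})^{n'}\le C\sum_{i\ge0}\min\set{2^{-i},I}^{n'}\le CI^{n'}\Phi(I).
\end{equation}
Now write $E=E'\cup E''$, where $E'$ comes from the indices with $2^{-i}\ge I$ and $E''$ from the others. By Proposition~\ref{Sparse} and \eqref{perblock}, $\int_{E'}(uv)^\kappa\le CI^\kappa\Phi(I)$. On $E''$ we use $u\le1$, H\"older's inequality, and Lemma~\ref{Annuli} with $s=n\kappa$:
\[
\int_{E''}(uv)^\kappa\le C\sum_{2^{-i}<I}2^{-i\kappa}\sum_{k-2\in J_i}\sigma_k^{1/n'}\le CI^\kappa.
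\]
Since $n'/(2-n')=\kappa$, H\"older's inequality and \eqref{entropy} give
\[
\int_E(v\abs{\nabla u})^{n'}\le\Bigl(\int_\Omega v\frac{\abs{\nabla u}^2}u\Bigr)^{\frac{n'}2}\Bigl(\int_E(uv)^\kappa\Bigr)^{1-\frac{n'}2}\le CI^{n'}\Phi(I).
\]
Adding this to \eqref{goodsum} proves the theorem.
\end{proof}

\section{The critical case}\label{sec6}
We now drop the assumptions of Section~\ref{smooth}.

\subsection{The comparison theorem}
Let $\ell(t)=\Phi(t)^{1/n}$ for $0<t\le1$, and $\ell(0)=\infty$. By $\abs{\ell(s)-\ell(t)}\le a$ we mean that $\ell(s)\le\ell(t)+a$ and $\ell(t)\le\ell(s)+a$. This relation defines a closed subset of $[0,1]^2$. It forces $s$ and $t$ to vanish together. When they are positive, the mean value theorem gives
\begin{equation}\label{logform}
\Abs{\ln\frac st}\le na(1+a)^{n-1}\Phi(t)^{1/n'}.
\end{equation}

\begin{theorem}\label{Comparison}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded domain. Assume \eqref{ell} and \eqref{low}, and let $\norm{\vec b-\vec c}_n\le K$. There is a constant $C$, depending only on $n$, $\lambda$, $\Lambda$, and $K$, such that
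\[
\abs{\ell(s)-\ell(s_0)}\le C\norm{\vec b-\vec c}_n
\]
in each of the following cases.
\begin{enumerate}[i)]
\item $s=\int\varphi\,d\omega^x$ and $s_0=\int\varphi\,d\omega_0^x$, for any $x\in\Omega$ and any Borel function $\varphi:\partial\Omega\to[0,1]$.
\item $s=1-\int\varphi\,d\omega^x$ and $s_0=1-\int\varphi\,d\omega_0^x$, for the same $x$ and $\varphi$.
\item $s=C_0^{-1}\abs E^{-2/n}\int_EG(x,y)\,dy$ and $s_0=C_0^{-1}\abs E^{-2/n}\int_EG_0(x,y)\,dy$, for any $x$ outside a fixed null set and any $E\subset\Omega$ of positive measure. Here $C_0$ is as in Lemma~\ref{SetPotential}.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that we are in the smooth setting, and that $0\le\varphi\le1$ is smooth. For $0\le\tau\le1$ let
\[
L_\tau u=-\dv(\bA\nabla u)+\tau\vec\beta\cdot\nabla u+\mu u,
\]
with Green's function $G_\tau$. Define $u_\tau$ as the solution of $L_\tau u_\tau=f$ with boundary values $\phi$, where in the three cases
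\[
(f,\phi)=(0,\varphi),\qquad(f,\phi)=(\mu,1-\varphi),\qquad(f,\phi)=(C_0^{-1}\abs E^{-2/n}\chi_E,0).
\]
Then $s=u_1(x)$ and $s_0=u_0(x)$. In each case $f\ge0$, and $0\le u_\tau\le1$ by the maximum principle or \eqref{supbound}. The map $\tau\mapsto u_\tau$ is differentiable with values in $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$, $n<p<\infty$. Its derivative vanishes on $\partial\Omega$ and solves $L_\tau\partial_\tau u_\tau=-\vec\beta\cdot\nabla u_\tau$.

For $\varepsilon>0$, the function $\tilde u_\tau=(u_\tau+\varepsilon)/(1+\varepsilon)$ satisfies \eqref{hyp} for $L_\tau$. By H\"older's inequality and Theorem~\ref{Key},
\[
\abs{\partial_\tau\tilde u_\tau(x)}=\Abs{\int_\Omega G_\tau(x,\cdot)\,\vec\beta\cdot\nabla\tilde u_\tau}\le C\norm{\vec\beta}_n\,\tilde u_\tau(x)\,\Phi(\tilde u_\tau(x))^{1-1/n}.
\]
This says that $\abs{\partial_\tau\ell(\tilde u_\tau(x))}\le C\norm{\vec\beta}_n$. We integrate over $\tau\in[0,1]$ and let $\varepsilon\to0$.

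In the general case, take smooth domains $\Omega_j\Subset\Omega$ increasing to $\Omega$. Extend $\bA$ by the identity matrix and $\vec b,\vec c,d$ by zero, and mollify them at a scale less than $\min\set{1/j,\dist(\Omega_j,\partial\Omega)}$. Then $d_j-\dv\vec b_j\ge0$ in $\Omega_j$ and $\norm{\vec b_j-\vec c_j}_n\le\norm{\vec b-\vec c}_n$. So the resulting operator $L^j$ in $\Omega_j$ belongs to the smooth setting.

Let $f$ be bounded and $\varphi$ smooth, and let $u^j$ solve $L^ju^j=f$ with $u^j-\varphi\in W_0^{1,2}(\Omega_j)$. By Lemma~\ref{Energy}, the functions $u^j-\varphi$, extended by zero, are bounded in $W_0^{1,2}(\Omega)$. The matrices converge boundedly almost everywhere, and the other coefficients converge in $L^n$ or $L^{n/2}$. Hence every weak limit point of $u^j$ solves $Lu=f$ with $u-\varphi\in W_0^{1,2}(\Omega)$. By uniqueness, $u^j\to u$ in $L^2(\Omega)$. The same holds for $L_0$.

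The relation to be proved is closed. It therefore holds for almost every $x$, for each fixed smooth $\varphi$ in i) and ii), and for each fixed $E$ in iii). In i) and ii) it extends to every $x$, since every point is a Lebesgue point of both solutions. It then extends to Borel functions $\varphi$ by approximation in $L^1(\omega^x+\omega_0^x)$. In iii), we use it for a countable family of sets that is dense in measure. Since $G(x,\cdot)$ and $G_0(x,\cdot)$ are integrable, it follows for all $E$.
\end{proof}

Taking $\varphi=\chi_E$ in i) gives \eqref{main}. By \eqref{logform}, if $u$ and $u_0$ are positive solutions for $L$ and $L_0$ with the same bounded nonnegative boundary data, then $\ln u/\ln u_0\to1$ along any sequence of points on which one of them tends to zero. Thus the drift changes no boundary decay exponent, in any domain.

\subsection{Wiener's criterion}
\begin{theorem}\label{Wiener}
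Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded domain. Assume \eqref{ell} and \eqref{low}, and let $x_0\in\partial\Omega$.
\begin{enumerate}[i)]
\item The point $x_0$ is regular for $L$ if and only if it is regular for $L_0$.
\item If $x_0$ is regular for $L$, then \eqref{wiener} holds.
\item Suppose that $d=\dv\vec b$, or that $\vec b\in L^p(\Omega)$ and $d\in L^{p/2}(\Omega)$ for some $p>n$. Then, for every $\vec c\in L^n(\Omega)$, the point $x_0$ is regular for $L$ if and only if \eqref{wiener} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E=\partial\Omega\cap B_r(x_0)$. By Theorem~\ref{Comparison} ii), $1-\omega^x(E)$ tends to zero as $x\to x_0$ if and only if $1-\omega_0^x(E)$ does. In view of \eqref{regular}, this proves i).

Let $L_*u=-\dv(\bA\nabla u)$. By \cite{LSW,GW}, $x_0$ is regular for $L_*$ if and only if \eqref{wiener} holds. Let $u_0$ and $u_*$ be the solutions for $L_0$ and $L_*$ with the same smooth data $0\le\varphi\le1$. Then $L_*(u_*-u_0)=\mu u_0$ lies between $0$ and $\mu$. Hence
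\[
0\le u_*-u_0\le w,
\]
where $w\in W_0^{1,2}(\Omega)$ solves $L_*w=d-\dv\vec b$. The first inequality shows that the elliptic measure of $L_*$ dominates $\omega_0^x$. With i) and \eqref{regular}, this proves ii).

For iii), it remains to show that \eqref{wiener} implies $w(x)\to0$ as $x\to x_0$. If $d=\dv\vec b$, then $w=0$. In the other case we may assume $p<\infty$. Write $w=w_1+w_2$, where $w_1\in W_0^{1,2}(\Omega)$ solves the same equation with $\vec b$ and $d$ multiplied by $\chi_{B_r(x_0)}$. By \cite[Theorem 8.16]{GT}, both functions are bounded, and $\norm{w_1}_\infty\to0$ as $r\to0$. The function $w_2\in W_0^{1,2}(\Omega)$ solves $L_*w_2=0$ in $\Omega\cap B_r(x_0)$. It therefore tends to zero at $x_0$, by Wiener's test for $L_*$ in that set.
\end{proof}

\subsection{Elliptic measure and Green's function}
In the next two corollaries we assume that $\vec b\ne\vec c$, since otherwise $L=L_0$.

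\begin{corollary}\label{Trudinger}
Under the hypotheses of Theorem~\ref{Comparison}, the measures $\omega^x$ and $\omega_0^x$ are mutually absolutely continuous for every $x\in\Omega$, and $k^x=d\omega^x/d\omega_0^x$ satisfies
\[
\int_{\partial\Omega}\exp\left(\Bigl(\frac{\abs{\ln k^x}}{C\norm{\vec b-\vec c}_n}\Bigr)^{\frac n{n-1}}\right)d\omega_0^x\le C.
\]
For every $s>1$ and every Borel function $\varphi\ge0$,
\begin{equation}\label{transfer}
\int\varphi\,d\omega^x\le C_s\Bigl(\int\varphi^s\,d\omega_0^x\Bigr)^{1/s},
\end{equation}
and the same holds with the two measures interchanged. The constants do not depend on $x$ or $\Omega$.
\end{corollary}
\begin{proof}
By \eqref{main}, the two measures have the same null sets. Let $t>0$, and let $E$ be one of the sets $\set{\ln k^x>t}$ and $\set{\ln k^x<-t}$. If $E$ is not null, then \eqref{main} and \eqref{logform} give
\[
t\le\Abs{\ln\frac{\omega^x(E)}{\omega_0^x(E)}}\le C\norm{\vec b-\vec c}_n\,\Phi(\omega_0^x(E))^{1/n'}.
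\]
Hence $\omega_0^x(E)\le\exp\bigl(1-(t/(C\norm{\vec b-\vec c}_n))^{n'}\bigr)$, which gives the exponential integrability. Since $n'>1$, it follows that $\norm{k^x}_{L^q(\omega_0^x)}\le C_q$ for all $q<\infty$, and \eqref{transfer} follows from H\"older's inequality. The argument is symmetric in the two measures.
\end{proof}

Inequality \eqref{transfer} holds at every point. So if the nontangential maximal function of the solutions for $L_0$ is bounded in $L^p(m)$ by the $L^p(m)$ norm of the data, then the same is true for $L$ in $L^q(m)$ for every $q>p$, and conversely. Here the measure $m$ on $\partial\Omega$ and the approach regions are arbitrary.

\begin{corollary}\label{GreenBounds}
Assume the hypotheses of Theorem~\ref{Comparison}, and let $d=\dv\vec b$. For almost every $x\in\Omega$ and every $z\in\Omega\setminus\set x$, the following holds. Put
\[
r=\tfrac12\min\set{\abs{x-z},\dist(z,\partial\Omega)},\qquad B=B_r(z),\qquad\Psi=1+\abs{\ln\bigl(r^{n-2}G_0(x,z)\bigr)}.
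\]
Then, for every $t>0$,
\[
\Abs{\ln\frac{G(x,y)}{G_0(x,y)}}\le C\norm{\vec b-\vec c}_n(\Psi+t)^{1-\frac1n}
\]
for all $y\in B$ outside a set of measure at most $2e^{-t}\abs B$. If $\vec b-\vec c\in L^p(\Omega)$ for some $p>n$, then
\[
e^{-C'\Psi^{1-1/n}}G_0(x,z)\le G(x,z)\le e^{C'\Psi^{1-1/n}}G_0(x,z),
\]
where $C'$ also depends on $p$, $\norm{\vec b-\vec c}_p$, and the diameter of $\Omega$.
\end{corollary}
\begin{proof}
By Harnack's inequality for $-\dv(\bA\tran\nabla\cdot)$, the function $G_0(x,\cdot)$ is comparable to $G_0(x,z)$ in $B$. Hence, for $E\subset B$, the number $s_0$ of Theorem~\ref{Comparison} iii) satisfies $\Phi(s_0)\le C(\Psi+\ln(\abs B/\abs E))$. Let $E$ be the part of $B$ where $\ln(G/G_0)>\tau$, or the part where $\ln(G/G_0)<-\tau$. If $\abs E>0$, then \eqref{logform} gives
\[
\tau\le C\norm{\vec b-\vec c}_n\bigl(\Psi+\ln(\abs B/\abs E)\bigr)^{1/n'}.
\]
For $\tau=C\norm{\vec b-\vec c}_n(\Psi+t)^{1/n'}$, this means that $\abs E\le e^{-t}\abs B$, which proves the first claim. If $\vec b-\vec c\in L^p$ with $p>n$, then $G(x,\cdot)$ also satisfies Harnack's inequality in $B$ (see \cite{Sta}). The second claim then follows from the first with $t=1$.
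\end{proof}

When $\abs{x-z}\le\frac12\dist(x,\partial\Omega)$, the two-sided bounds of \cite{GW} give $\Psi\le C$. So in the critical case $G(x,y)$ is still comparable to $\abs{x-y}^{2-n}$ near the pole, up to a factor whose logarithm satisfies Trudinger's inequality on every scale.

\section{Examples}\label{sec7}
In this section $Lu=-\Delta u+\vec c\cdot\nabla u$ and $L_0=-\Delta$.

\begin{example}[The exponent]
Let $n\ge3$, $a>0$, and $\Omega=\set{e^{-N}<\abs y<1}$. Take $\vec c=-\gamma y/\abs y^2$ with $\gamma=aN^{-1/n}$. Then $\norm{\vec c}_n=C_na$ for every $N$. If $E$ is the inner sphere, then
\[
\omega^x(E)=\frac{\abs x^{2-n-\gamma}-1}{e^{(n-2+\gamma)N}-1},
\]
and $\omega_0^x(E)$ is given by the same formula with $\gamma=0$. For $\abs x=\frac12$ we get $\Phi(\omega_0^x(E))=(n-2)N+O(1)$ and $\Phi(\omega^x(E))=(n-2)N+aN^{1-1/n}+O(1)$. Hence
\[
\lim_{N\to\infty}\bigl(\ell(\omega^x(E))-\ell(\omega_0^x(E))\bigr)=\frac an(n-2)^{\frac1n-1}.
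\]
Thus the linear dependence on a small $\norm{\vec c}_n$ in \eqref{main} is attained, and \eqref{main} is false for every exponent larger than $1/n$.
\end{example}

\begin{example}[The plane]
Let $n=2$ and $\vec c=2y/(\abs y^2\ln(1/\abs y))$, which belongs to $L^2(B_{1/e})$. The function $U=1/\ln(1/\abs y)$ solves $LU=0$ in $B_{1/e}\setminus\set0$. Let $E$ be the inner circle of $\Omega=\set{e^{-N}<\abs y<e^{-1}}$, and let $\abs x=e^{-2}$. Then
\[
\omega^x(E)=\frac{1-U(x)}{1-1/N}\ge\frac12,\qquad\omega_0^x(E)=\frac1{N-1}.
\]
So \eqref{main} fails as $N\to\infty$. Moreover, $U$ is a barrier at the origin. The center of the punctured disc is therefore regular for the Perron solutions of $L$, although it is not regular for the Laplacian.
\end{example}

In the last example the drift is locally bounded in $\Omega$, and regularity again refers to Perron solutions.

\begin{proposition}
Let $n\ge3$ and $0<\abs\gamma<1$. There are a bounded domain $\Omega$ with $0\in\partial\Omega$ and a drift with $\norm{\vec c}_{L^{n,\infty}(\Omega)}\le C_n\abs\gamma$ such that the following holds. If $\gamma>0$, then \eqref{wiener} holds at $0$, but $0$ is not regular for $L$. If $\gamma<0$, then \eqref{wiener} fails at $0$, but $0$ is regular for $L$.
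\end{proposition}
\begin{proof}
For $k\ge1$ let $\varepsilon_k=\frac12k^{-1/(n-2+\gamma/2)}$. Define $r_1=\frac14$, $\rho_k=\varepsilon_kr_k/4$, $r_{k+1}=\rho_k/100$, and $z_k=(r_k,0,\dots,0)$. Let $\Omega$ be the unit ball with the origin and the balls $\overline{B_{\rho_k}(z_k)}$ removed. Put
\[
w(y)=\bigl(4\abs{y-z_k}/r_k\bigr)^\gamma\ \text{ in }D_k:=B_{r_k/4}(z_k),\qquad w=1\ \text{ elsewhere},\qquad\vec c=-\nabla\ln w.
\]
Then $Lu=-w^{-1}\dv(w\nabla u)$. In $\Omega$, the drift vanishes outside the shells $\set{\rho_k<\abs{y-z_k}<r_k/4}$, and on them $\abs{\vec c}=\abs\gamma/\abs{y-z_k}$. The intervals $(\rho_k,r_k/4)$ are disjoint, so the distribution function of $\abs{\vec c}$ is at most that of $\abs\gamma/\abs y$. This gives the bound in $L^{n,\infty}$.

The weight $w$ belongs to $A_2$. Indeed, let $B$ be a ball of radius $s$. If $B$ meets some $D_k$ with $r_k>100s$, then it meets no other $D_j$, and $w$ agrees on $B$ with the truncated power weight $\min\set{1,4\abs{y-z_k}/r_k}^\gamma$. Otherwise, $\int_Bw^{\pm1}\le\abs B+C\sum_{r_k\le100s}r_k^n\le C\abs B$. Also, $\int_{B_r(0)}w$ is comparable to $r^n$.

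By the Wiener test of Fabes, Jerison, and Kenig \cite{FJK}, the origin is therefore regular for $L$ if and only if \eqref{wiener} holds with $\capa$ replaced by the capacity associated with $\int w\abs{\nabla\phi}^2$. The weighted capacity of $\overline{B_{\rho_k}(z_k)}$ is comparable to $r_k^{n-2}\varepsilon_k^{n-2+\gamma}$, and that of the origin is zero. By monotonicity and subadditivity of capacity, the weighted integral diverges if and only if $\sum_k\varepsilon_k^{n-2+\gamma}=\infty$, that is, if and only if $\gamma<0$. In the same way, \eqref{wiener} holds if and only if $\sum_k\varepsilon_k^{n-2}=\infty$, that is, if and only if $\gamma>0$.
\end{proof}

\end{document}
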